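# A short proof that the floating, John and Löwner functions are affine covariant mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schütt and Werner proved that the floating, John and Löwner functions of a log-concave function commute with affine maps and are continuous in $L_1$. They proved the analogous statement for the centroid and the Santaló point. We give a short, self-contained proof of all these results. The separate boundedness estimates of the original proof are replaced by one observation: a convex set cannot leave a ball without meeting its boundary. The John and Löwner functions are handled by a single argument.

## 1. Introduction

Let $LC$ be the set of upper semicontinuous log-concave functions $f=e^{-\psi}:\mathbb R^n\to[0,\infty)$ with $0<\int f<\infty$, equipped with the $L_1$ metric. Let $C=\{(x,\tau):\tau\ge\psi(x)\}$ be the epigraph of $\psi$. The following objects are attached to $f\in LC$.

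* For $\delta\ge0$, the **floating function** is $F_\delta f=e^{-\psi_\delta}$. The epigraph of $\psi_\delta$ is the intersection of all closed half-spaces $H\subset\mathbb R^{n+1}$ with $\operatorname{vol}(C\setminus H)\le\delta\int f$. It was introduced in [6], and we use the normalization of [8].
* The **John function** $Jf$ has the largest integral among the functions $\alpha\mathbf 1_E\le f$, where $\alpha>0$ and $E$ is an ellipsoid [1].
* The **Löwner function** $Lf$ has the smallest integral among the functions $e^{t-|Ax|}\ge f(x)$, where $t\in\mathbb R$ and $A$ is an invertible affine map [7].
* The **centroid** is $g(f)=\int xf(x)\,dx\big/\int f$.
* The **Santaló point** $s(f)$ minimizes $z\mapsto\int f^z$, where $f^z(y)=\inf_x e^{\psi(x)-\langle x-z,\,y-z\rangle}$ [2].

Each of the three extremal problems has a unique solution, and $s(f)$ lies in the interior of the support of $f$. These known facts are part of the definitions in [8]. For completeness we reprove them in the Appendix.

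**Theorem** (Li, Schütt and Werner [8, Theorems 1–3 and Proposition 1]). *Let $\delta\ge 0$, and let $A$ be any invertible affine map of $\mathbb R^n$.*

1. *Each $P\in\{F_\delta,J,L\}$ is a continuous map $LC\to LC$, and $P(f\circ A)=(Pf)\circ A$.*
2. *Each $p\in\{g,s\}$ is a continuous map $LC\to\mathbb R^n$, and $p(f\circ A)=A^{-1}p(f)$.*

In the terminology of [8], the maps in part 1 are *affine covariant mappings* and those in part 2 are *affine contravariant points*. It follows at once that $\lambda g(Pf)+(1-\lambda)s(Pf)$ is an affine contravariant point for every real $\lambda$, which is [8, Corollaries 1–3].

### The previous proof and what is new

To my knowledge, the proof in [8] is the only one in the literature. Its difficulty lies in continuity, and it treats each map separately. The contribution of this note is a simpler proof.

* **Floating function.** The proof in [8, Lemmas 10–11 and Proposition 2] follows the hyperplanes that cut off exactly the prescribed volume. It controls their heights and slopes by a long series of cone-volume estimates and case distinctions. We use one averaging inequality and one fixed hyperplane that cuts off slightly less than the prescribed volume.
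* **John and Löwner functions.** For $L$, the proof in [8] uses four further lemmas (13–16) and a double approximation by truncated functions. For $J$ it uses a different argument, based on Blaschke selection. We write both problems as the minimization of the same convex function over a convex set. Continuity then needs no a priori bounds on the optimizers.
* **Santaló point.** The same convexity argument applies, with no case distinction.

Section 6 records two extensions that the proof gives without extra work.

### Credit and prerequisites

Our two lemmas are known in substance, and both are proved here in full. Lemma 1 and its use for convex minimization are standard in variational analysis [10, Chapters 4 and 7]. Lemma 2 combines the relation between $L_1$ convergence and epi-convergence (see [9]) with Wijsman's theorem on the Legendre transform [11]; compare [2, Lemma 3.2].

Linear interpolation of the parameters in Section 4 is the usual tool for proving uniqueness [3, 4, 7]. The dual form of the Löwner constraint comes from [7]; see also [5]. From [8] we keep formula (3), the use of Fatou's lemma for the floating function, and the idea of shrinking an optimizer.

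We use Fatou's lemma, dominated convergence, Scheffé's lemma, and the following textbook facts on convexity.

* A point outside a convex set lies on a hyperplane that has the set on one side.
* The boundary of a convex set has measure zero.
* A convex set with interior points and finite volume is bounded.
* A convex function is continuous on the interior of its domain.
* A proper lower semicontinuous convex function is the supremum of its affine minorants.
* The function $\log\det$ is strictly concave on positive definite matrices.

## 2. Two lemmas

Let $B$ be the closed Euclidean unit ball, and let $\psi^*(y)=\sup_x(\langle x,y\rangle-\psi(x))$, so that $\psi^{**}=\psi$. Write $D$ and $D^*$ for the interiors of $\{\psi<\infty\}$ and $\{\psi^*<\infty\}$. Since $\int f>0$, the set $D$ is nonempty. It is standard that $0\in D^*$; the Appendix recalls why. Directly from the definition,

$$
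\varphi\le M\ \text{ on } z+rB\quad\Longrightarrow\quad \varphi^*(y)\ge\langle z,y\rangle+r|y|-M\ \text{ for all } y. \tag{1}
$$

Throughout, $f_m=e^{-\psi_m}\to f=e^{-\psi}$ in $LC$, and $C_m$ is the epigraph of $\psi_m$. We discard finitely many indices $m$ whenever convenient.

**Lemma 1.** *Let $K_m\subset\mathbb R^N$ be convex sets, and suppose that some sequence $q_m\in K_m$ converges. Suppose also that all cluster points of all sequences $z_m\in K_m$ lie in a bounded set $S$. Then every open ball $U\supset S$ contains $K_m$ for all large $m$.*

*Proof.* The limit of $q_m$ lies in $S$, so $q_m\in U$ for large $m$. If infinitely many $K_m$ were not contained in $U$, then by convexity infinitely many would meet the compact sphere $\partial U$. This would give a cluster point on $\partial U$, hence outside $S$. ∎

**Lemma 2.** *Let $(\varphi_m,\varphi)$ be either $(\psi_m,\psi)$ or $(\psi_m^*,\psi^*)$, and let $x_m\to x$. Then*

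(a) $\liminf\varphi_m(x_m)\ge\varphi(x)$;

(b) $\limsup\varphi_m(x_m)\le\varphi(x)$, *provided that $x$ is an interior point of $\{\varphi<\infty\}$.*

*Consequently $\varphi_m\to\varphi$ almost everywhere, and uniformly on compact subsets of the interior of $\{\varphi<\infty\}$.*

*Proof.* Integrating first in $\tau$ gives $\int_{C_m\triangle C}e^{-\tau}\,d\tau\,dx=\|f_m-f\|_1$. Hence

$$
\operatorname{vol}\big((C_m\triangle C)\cap U\big)\to0\quad\text{for every ball } U\subset\mathbb R^{n+1}. \tag{2}
$$

*Part (b) for $\psi$.* Let $x\in D$ and $a>\psi(x)$. Choose a closed ball $W$ centred at $(x,a)$, of radius $r$, such that the concentric ball of radius $2r$ lies in $C$. If a point of $W$ is not in $C_m$, then by separation half of the $r$-ball around that point lies in $C\setminus C_m$. By (2) this happens for only finitely many $m$. So for large $m$ we have $W\subset C_m$, and therefore $\psi_m(x_m)\le a$.

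*Part (a) for $\psi$.* Fix one such ball $W$. If (a) fails, there is a real $a<\psi(x)$ with $(x_m,a)\in C_m$ for infinitely many $m$. Since $C$ is closed, the ball $(1-\theta)(x,a)+\theta W$ misses $C$ for some small $\theta>0$. Then the ball $(1-\theta)(x_m,a)+\theta W$ lies in $C_m\setminus C$ for infinitely many $m$, contradicting (2).

*Part (a) for $\psi^*$.* Let $y_m\to y$. For each $x\in D$,
$$\psi_m^*(y_m)\ge\langle x,y_m\rangle-\psi_m(x)\to\langle x,y\rangle-\psi(x).$$
The supremum of the right side over $x\in D$ is $\psi^*(y)$. Indeed, this expression is concave in $x$, and every point of $\{\psi<\infty\}$ is an endpoint of an open segment in $D$.

*Part (b) for $\psi^*$.* Let $y_m\to y\in D^*$, and put $h_m=\psi_m-\langle\cdot,y_m\rangle$ and $h=\psi-\langle\cdot,y\rangle$. Fix $x_0\in D$ and $a>h(x_0)$. The set $S=\{h\le a\}$ is bounded, by (1) applied to $\psi^*$ near $y$. By the parts already proved, the convex sets $K_m=\{h_m\le a\}$ eventually contain $x_0$ and have their cluster points in $S$. By Lemma 1 they lie in a fixed ball.

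The lower semicontinuous function $h_m$ therefore attains its minimum, which is $-\psi_m^*(y_m)$, at a point $x_m$ of that ball. Pass to a subsequence along which $\psi_m^*(y_m)$ tends to its upper limit and $x_m$ tends to some $x$. By (a) for $\psi$, that upper limit is at most $-h(x)\le\psi^*(y)$.

*The consequences.* Parts (a) and (b) give pointwise convergence off the boundary of $\{\varphi<\infty\}$, which is a null set. They also give $\varphi_m(x_m)-\varphi(x_m)\to0$ along any subsequence on which $x_m$ tends to an interior point of $\{\varphi<\infty\}$. This is uniform convergence on compact subsets of the interior. ∎

## 3. The floating function

Put $v=\delta\int f$ and $v_m=\delta\int f_m$, so that $v_m\to v$. For an affine function $\ell$, let
$$V_\psi(\ell)=\int(\ell-\psi)_+ .$$
This is the volume of the cap $\{(x,\tau):\psi(x)\le\tau\le\ell(x)\}$. Call $\ell$ *admissible* for $\psi$ if $V_\psi(\ell)\le v$, and admissible for $\psi_m$ if $V_{\psi_m}(\ell)\le v_m$. Subtracting a positive constant preserves admissibility. We have

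$$
\psi_\delta=\sup\{\ell:\ \ell\text{ admissible for }\psi\}\ \ge\ \psi. \tag{3}
$$

To see this, let $H$ be a closed half-space that is not the epigraph of an affine function. Then $C\setminus H$ is stable under upward translation, so it is empty or has infinite volume. Such half-spaces can thus be ignored, because the affine minorants of $\psi$ are admissible and already cut out $C$.

**Covariance.** Composing $\ell$ and $\psi$ with $A$ divides both $V_\psi(\ell)$ and $v$ by $|\det A|$. So (3) gives $(\psi\circ A)_\delta=\psi_\delta\circ A$.

**$F_\delta f$ belongs to $LC$.** Let $x\in D$, and choose $r,M$ with $\psi\le M$ on $x+2rB$. On this ball $\ell\le M+(\ell-\psi)_+$. The value of $\ell$ at any point is its mean over the $r$-ball around that point. Hence every admissible $\ell$ satisfies

$$
\ell\le M+v/\operatorname{vol}(rB)\quad\text{on } x+rB. \tag{4}
$$

So $\psi_\delta$ is finite on $D$. By (3) it is convex, lower semicontinuous and at least $\psi$. Thus $F_\delta f\in LC$.

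**Continuity.** We show that $(\psi_m)_\delta(x)\to\psi_\delta(x)$ for $x\notin\partial D$. Outside $\overline D$ this is clear, since there $\psi_\delta(x)=\infty$ and $(\psi_m)_\delta(x)\ge\psi_m(x)\to\infty$. So let $x\in D$.

*Upper bound.* Suppose that $(\psi_m)_\delta(x)>a$ for infinitely many $m$. For these $m$, choose $\ell_m$ admissible for $\psi_m$ with $\ell_m(x)=a$. By Lemma 2 and (4), the $\ell_m$ are uniformly bounded above on a ball around $x$, so their slopes are bounded. A subsequence converges to an affine function $\ell$ with $\ell(x)=a$. Fatou's lemma gives $V_\psi(\ell)\le\lim v_m=v$, so $\psi_\delta(x)\ge a$. Hence $\limsup(\psi_m)_\delta(x)\le\psi_\delta(x)$.

*Lower bound.* We have $(\psi_m)_\delta(x)\ge\psi_m(x)\to\psi(x)$, which suffices if $\psi_\delta(x)=\psi(x)$. Otherwise let $\psi(x)<a<\psi_\delta(x)$. Take an admissible function whose value at $x$ exceeds $a$, and lower it to a function $\ell$ with $\ell(x)=a$. Since $\ell>\psi$ near $x$, the lowering strictly decreases the volume of the cap. So $V_\psi(\ell)<v$.

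The cap $S$ that $\ell$ cuts from $C$ has interior points and finite volume, so it is bounded. By Lemma 2, the caps $K_m$ that $\ell$ cuts from $C_m$ eventually contain $(x,a)$ and have their cluster points in $S$. By Lemma 1 they lie in a fixed ball, and (2) gives
$$V_{\psi_m}(\ell)\to V_\psi(\ell)<v=\lim v_m .$$
So for large $m$ the function $\ell$ is admissible for $\psi_m$, and $(\psi_m)_\delta(x)\ge a$. Hence $\liminf(\psi_m)_\delta(x)\ge\psi_\delta(x)$.

We have shown that $F_\delta f_m\to F_\delta f$ almost everywhere. Since $F_\delta f_m\le f_m$,
$$|F_\delta f_m-F_\delta f|\le|f_m-f|+|\min(F_\delta f_m,f)-F_\delta f| .$$
Since $F_\delta f\le f$, the last term is at most $f$ and tends to $0$ almost everywhere. Dominated convergence gives $F_\delta f_m\to F_\delta f$ in $L_1$. ∎

## 4. The John and Löwner functions

**Covariance.** In both problems the competitors belong to $LC$. Composition with $A$ maps the competitors for $f$ bijectively onto those for $f\circ A$, and it divides all integrals by $|\det A|$. So it maps the unique optimizer to the unique optimizer.

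**A common formulation.** By polar decomposition, the competitors can be written uniquely as
$$e^{-t}\mathbf 1_{TB+b}\quad\text{(John)},\qquad\qquad e^{t-|Tx+b|}\quad\text{(Löwner)},$$
with $T$ positive definite, $b\in\mathbb R^n$ and $t\in\mathbb R$. On the vector space of triples $p=(T,b,t)$ with $T$ symmetric, define the *cost*
$$c(p)=t-\log\det T,$$
with $c(p)=\infty$ if $T$ is not positive definite. The cost is convex, and it is continuous as a map into $(-\infty,\infty]$. The integrals of the two competitors are constant multiples of $e^{-c(p)}$ and $e^{c(p)}$ respectively. So both problems ask us to minimize $c$.

In both problems the constraint says that $G_f(p,u)\le0$ for all $u\in B$, where
$$
G_f(p,u)=\begin{cases}\psi(Tu+b)-t&\text{(John)},\\ \psi^*(Tu)+\langle b,u\rangle-t&\text{(Löwner)}.\end{cases}
$$
For the second line, write the constraint $|Tx+b|-t\le\psi(x)$ as $\langle Tx+b,u\rangle-\psi(x)\le t$ for all $u\in B$, and take the supremum over $x$. Call $p$ *feasible* for $f$ if it satisfies the constraint. Since $G_f$ is convex in $p$, the feasible set is convex.

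**Continuity.** Let $p=(T,b,t)$ be the optimizer for $f$, and let $p_m$ be the optimizer for $f_m$. For $0<\varepsilon<1$, put
$$p^\varepsilon=\big((1-\varepsilon)T,\ b',\ t+\varepsilon\big),$$
where $b'=b$ for John and $b'=(1-\varepsilon)b$ for Löwner. The ellipsoid $TB+b$ lies in $\{\psi<\infty\}$ in the first case, and $TB$ lies in $\{\psi^*<\infty\}$ in the second. Shrinking it about its centre gives a compact subset of $D$ or of $D^*$. So by Lemma 2, uniformly in $u\in B$,
$$
G_{f_m}(p^\varepsilon,u)\ \longrightarrow\ G_f(p^\varepsilon,u)=G_f\big(p,(1-\varepsilon)u\big)-\varepsilon\le-\varepsilon. \tag{5}
$$
Thus $p^\varepsilon$ is feasible for $f_m$ when $m$ is large. Letting $\varepsilon=\varepsilon_m$ tend to $0$ slowly enough, we obtain points $q_m\to p$ with $q_m$ feasible for $f_m$.

The convex set
$$K_m=\{z:\ z\text{ is feasible for }f_m\text{ and }c(z)\le c(q_m)\}$$
contains both $q_m$ and $p_m$. Any cluster point of a sequence $z_m\in K_m$ is feasible for $f$ by Lemma 2(a), and its cost is at most $c(p)$. By uniqueness it equals $p$. Lemma 1 with $S=\{p\}$ now gives $p_m\to p$.

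Therefore $Jf_m\to Jf$ and $Lf_m\to Lf$ almost everywhere, and the integrals converge as well. By Scheffé's lemma the convergence holds in $L_1$. ∎

## 5. The Santaló point and the centroid

**Santaló point.** Translating the variable of integration gives
$$\Phi_f(z):=\int f^z=\int\inf_x e^{\psi(x)-\langle x-z,\,y\rangle}\,dy=\int e^{\langle z,y\rangle-\psi^*(y)}\,dy .$$
The last expression shows that $\Phi_f$ is convex. Let $T$ be the linear part of $A$. The substitutions $x'=Ax$ and $y=T^{\top}y'$ in the middle expression give $\Phi_{f\circ A}(z)=|\det T|\,\Phi_f(Az)$. Hence $s(f\circ A)=A^{-1}s(f)$.

Let $s=s(f)\in D$. By Lemma 2, the $\psi_m$ are uniformly bounded near $s$. By (1), the integrands of $\Phi_{f_m}(s)$ are then dominated by a fixed function $e^{M-r|y|}$. Since $\psi_m^*\to\psi^*$ almost everywhere, $\Phi_{f_m}(s)\to\Phi_f(s)$.

The convex set $K_m=\{z:\Phi_{f_m}(z)\le\Phi_{f_m}(s)\}$ contains both $s$ and $s(f_m)$. By Fatou's lemma, any cluster point $z$ of a sequence $z_m\in K_m$ satisfies $\Phi_f(z)\le\Phi_f(s)$, so $z=s$. Lemma 1 gives $s(f_m)\to s$.

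**Centroid.** A change of variables gives $g(f\circ A)=A^{-1}g(f)$. Since $0\in D^*$, Lemma 2 shows that the $\psi_m^*$ are uniformly bounded near $0$. By (1), $f_m(x)\le e^{M-r|x|}$ with $M$ and $r>0$ independent of $m$. Dominated convergence gives $g(f_m)\to g(f)$.

This completes the proof of the Theorem. ∎

## 6. Two extensions

**Joint continuity.** The continuity argument in Section 3 used only that $v_m\to v$. Hence $(f,\delta)\mapsto F_\delta f$ is continuous on $LC\times[0,\infty)$.

**Other John and Löwner functions.** Fix $\alpha>0$. Let $\omega(u)=-\frac\alpha2\log(1-|u|^2)$ for $|u|<1$, and $\omega(u)=\infty$ otherwise. Among the functions $e^{-t-\omega(T^{-1}(x-b))}\le f(x)$ there is a unique one of largest integral [3, Theorem 4.1]. Among the functions $e^{t-\omega^*(Tx+b)}\ge f(x)$ there is a unique one of smallest integral [4, Theorem 1.2].

Both define affine covariant mappings. Indeed, the cost is again $c$, and the constraint becomes $G_f(p,u)-\omega(u)\le0$ for $|u|<1$. Since $\omega((1-\varepsilon)u)\le\omega(u)$, the uniform limit in (5) is at most $\omega(u)-\varepsilon$. So $p^\varepsilon$ is again feasible for $f_m$ when $m$ is large, and the rest of Section 4 is unchanged. The first of these two statements is asserted without proof in a remark in [8].

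## Appendix. The objects are well defined

This appendix concerns a single function $f$ and reproves known facts [1, 2, 4, 7]. Translate so that $0\in D$.

**Growth of $\psi$.** The convex set $\{\psi\le\psi(0)+1\}$ has interior points and finite volume, so it lies in the interior of some ball $RB$. By convexity, $\psi(x)\ge\psi(0)+|x|/R$ for $|x|\ge R$. By lower semicontinuity, $\psi$ is bounded below on $RB$. So there are $M$ and $0<r\le1$ with
$$\psi(x)\ge r|x|-M\ \text{ for all }x,\qquad\quad\psi\le M\ \text{ on } rB .$$
In particular $\psi^*\le M$ on $rB$, so $0\in D^*$ and the centroid exists.

**Existence of $Jf$ and $Lf$.** The triple $(rI,0,M)$ is feasible in both problems. For all $u\in B$, any feasible triple satisfies $r|Tu+b|\le t+M$ (John) or $|rTu+b|\le t+M$ (Löwner). Using both $u$ and $-u$, we get $\|T\|,|b|\le(t+M)/r$ in either case. A feasible triple of finite cost therefore has $t>-M$ and
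$$c(p)\ge t-n\log\big((t+M)/r\big).$$
So the sublevel sets of $c$ in the closed feasible set are compact, and the minimum is attained.

**Uniqueness of $Jf$ and $Lf$.** By strict concavity of $\log\det$, two minimizers have the same $T$, and hence the same $t$. Write them as $(T,b\pm d,t)$, and suppose that $d\neq0$.

For John, the convex set $\{\psi\le t\}$ contains $b+TB+[-d,d]$. With $w=T^{-1}d$, it therefore contains the ellipsoid $b+T(I+ww^{\top}/|w|)B$. This ellipsoid has $1+|w|$ times the volume of $TB$, a contradiction.

For Löwner, put $y=Tx+b$. For every $\theta$,
$$\psi(x)+t\ \ge\ \max_\pm|y\pm d|\ \ge\ \sqrt{|y|^2+|d|^2}\ \ge\ |y|\cos\theta+|d|\sin\theta .$$
So $(T\cos\theta,\ b\cos\theta,\ t-|d|\sin\theta)$ is feasible. Its cost is smaller than the minimum by $|d|\sin\theta+n\log\cos\theta$, which is positive for small $\theta>0$. This is again a contradiction.

**The Santaló point.** By (1), $\Phi_f$ is finite on $D$, and it is strictly convex there because the exponential is strictly convex. It is lower semicontinuous by Fatou's lemma. It tends to infinity with $|z|$, since $\Phi_f(z)\ge e^{-M}\int_{rB}e^{\langle z,y\rangle}dy$.

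If $z\notin D$, choose a unit vector $\xi$ with $\langle x-z,\xi\rangle\le0$ whenever $\psi(x)<\infty$. The integrand $\inf_xe^{\psi(x)-\langle x-z,y\rangle}$ is bounded away from $0$ on $rB$, and it does not decrease when $y$ moves in the direction $\xi$. So $\Phi_f(z)=\infty$. Hence $\Phi_f$ has a unique minimizer, and it lies in $D$.
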